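# Exact and Deterministic Mechanisms with Correlated Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian mechanism design when several agents have private values and correlated types. For every atomless prior with a joint density, we show that deterministic, exactly incentive-compatible mechanisms approximate the payoffs of any randomized incentive-compatible mechanism. Lotteries therefore do not raise the supremum of revenue. The same construction converts an ε-incentive-compatible mechanism into an exactly incentive-compatible one. The loss is of order $\varepsilon^{1/3}$, uniformly in the prior and the number of types. Examples show that, in contrast to the independent case, the first result cannot be made exact and the second cannot be made welfare-preserving.

## 1. Introduction

Optimal mechanisms often have features that a designer would prefer to avoid. A seller of several goods may earn more by offering lotteries, which buyers find hard to audit. An auction computed from a discretized model may leave bidders a small gain from lying, which makes their behavior hard to predict. When types are independent, both features can be removed at little or no cost. In markets for spectrum, advertising, and procurement, however, bidders' types are typically correlated.

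We ask whether the two features can still be removed under correlation. In our model, a designer chooses among finitely many alternatives and collects payments from at least two agents. Values are private and may be multidimensional. The prior has a density with respect to the product of its marginals, and its correlation is otherwise unrestricted.

With a single buyer, lotteries can raise revenue (Thanassoulis, 2004; Hart and Reny, 2015), even by an unbounded factor (Briest et al., 2015). Chen, He, Li, and Sun (2019) show that they are redundant when there are several agents with independent, atomless types. Each agent's rivals supply the randomness that she faces, and all of her types evaluate that randomness alike. Under correlation, different types hold different beliefs about the rivals. A deterministic rule that reproduces a lottery for one type can then attract another. Moreover, letting that type change her report disturbs the incentives of everyone else.

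Our first result (Theorem 1) overcomes this feedback. Suppose there are $n$ agents and $K$ alternatives besides the status quo. Any mechanism that violates the incentive and participation constraints by at most $\varepsilon$ on average can be replaced by one that satisfies them exactly. The loss of revenue and welfare is $O(n^2(K\varepsilon)^{1/3})$. If types are atomless, the replacement can be deterministic, so deterministic and randomized mechanisms have the same supremum of revenue (Corollary 1).

Our second result (Theorem 2) concerns continuous environments. There the approximation holds uniformly across types and preserves ex post individual rationality. Finally, three examples mark the limits of these results.

The proof gives each agent finitely many messages and maximizes a single function of all the agents' reporting strategies. This function includes a penalty on the distortions that each agent imposes on the others. A maximizer can be purified, and its first-order conditions supply small payments that make it an exact equilibrium.

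### Related Literature

The closest paper is Chen, He, Li, and Sun (2019). Under independence they obtain exact equivalence, and they also cover a class of interdependent values and settings without transfers. We require private values and transfers, but we drop independence. Example 1 shows that approximate equivalence is then the most one can obtain.

Transformations from approximate to exact Bayesian incentive compatibility are given by Daskalakis and Weinberg (2012), Rubinstein and Weinberg (2018), and Cai et al. (2021). They assume independence across agents and lose $O(n\sqrt\varepsilon)$ in downward-closed settings. Following Hartline, Kleinberg, and Malekian (2015), they use prices to preserve the distribution of each agent's reports. Our penalty adapts that idea to distributions conditional on the rivals' types. Conitzer et al. (2021) give a transformation for independent types that loses no welfare, and they ask whether it extends to correlated types. Example 2 shows that it does not. Theorem 1 shows that a transformation exists once a vanishing welfare loss is allowed.

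Crémer and McLean (1988), McAfee and Reny (1992), and Miller et al. (2007) exploit correlation through side bets. These bets may be large, and they require beliefs to distinguish types. We impose no such condition. In particular, types with different values may hold the same belief.

Radner and Rosenthal (1982) show that correlation can prevent the exact purification of equilibria, while Aumann et al. (1983) obtain pure approximate equilibria. We obtain a pure exact equilibrium by changing the mechanism slightly. To do so, we apply the theorem of Dvoretzky, Wald, and Wolfowitz (1951) to the solution of an optimization problem, as Titova and Zhang (2025, Proposition 2) do in a persuasion model. We also use payments in the style of Groves (1973) to create a potential in the sense of Monderer and Shapley (1996).

## 2. Model

There are $n\ge2$ agents and a set of alternatives $A=\{0,1,\dots,K\}$, where $K\ge1$ and $0$ is the status quo. The timing is as follows.

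1. Each agent $i$ observes her type $t_i$, an element of a standard Borel space $T_i$. The prior $P$ on $T=\prod_iT_i$ has marginals $\mu_i$ and a density $f$ with respect to $\mu=\bigotimes_i\mu_i$.
2. The agents report to a *mechanism* $(q,p)$. It consists of a Borel allocation rule $q:T\to\Delta(A)$ and bounded Borel payment rules $p_i:T\to\mathbb R$.
3. Agent $i$ receives $v_i(t_i)\cdot q-p_i$. Her valuation $v_i:T_i\to[-1,1]^A$ is Borel and assigns value zero to the status quo.

The density assumption holds whenever the type spaces are finite or $P$ has a Lebesgue density. We choose $f$ so that $\int f(t_i,\cdot)\,d\mu_{-i}=1$ for every $i$ and $t_i$, by setting $f=1$ whenever some coordinate lies in its exceptional null set. Type $t_i$ then holds the belief $f(t_i,\cdot)\mu_{-i}$. The prior is *atomless* if every $\mu_i$ is atomless.

We identify alternatives with unit vectors, and we call a mechanism *deterministic* if $q(t)\in A$ for all $t$. We write $\|\cdot\|$ for the maximum norm and $|\cdot|_1$ for the $\ell^1$ norm.

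Agent $i$'s ex post payoff is $u_i(t)=v_i(t_i)\cdot q(t)-p_i(t)$. Her interim payoff from reporting $s$ is
$$U_i(s\mid t_i)=E\big[v_i(t_i)\cdot q(s,t_{-i})-p_i(s,t_{-i})\mid t_i\big],$$
and we let $U_i(t_i)=U_i(t_i\mid t_i)$. Welfare and revenue are
$$W=\sum_iE[v_i\cdot q],\qquad \mathrm{Rev}=\sum_iE[p_i]=W-\sum_iE[U_i].$$

**Definition 1.** A mechanism is *Bayesian incentive-compatible* (BIC) if $U_i(t_i)\ge U_i(s\mid t_i)$ for all $i,t_i,s$. It is *individually rational* (IR) if $U_i(t_i)\ge0$ for all $i,t_i$. It is *feasible* if it is BIC and IR.

**Definition 2.** A mechanism is *$\varepsilon$-feasible* if there are Borel functions $\varepsilon_i:T_i\to[0,\infty)$ with $E[\varepsilon_i]\le\varepsilon$ such that
$$U_i(t_i)+\varepsilon_i(t_i)\ge\max\{0,U_i(s\mid t_i)\}\quad\text{for all }i,t_i,s.$$

Every IR mechanism that is $\varepsilon$-BIC in the usual sense is $\varepsilon$-feasible.

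## 3. Removing Lotteries and Incentive Errors

**Theorem 1.** *Let $(q,p)$ be $\varepsilon$-feasible, where $\varepsilon\ge0$, and let $2(K\varepsilon)^{1/3}<\theta\le1/n$.*

*(a) There is a feasible mechanism $(\tilde q,\tilde p)$ such that*
$$\widetilde{\mathrm{Rev}}\ge\mathrm{Rev}-12n^2\theta,\qquad|\tilde W-W|\le3n^2\theta,\qquad\sum_iE\big|\tilde U_i-(1-n\theta)U_i\big|\le8n^2\theta.$$

*(b) If the prior is atomless, this mechanism can be chosen to be deterministic.*

Taking $\varepsilon=0$ and $\theta\to0$ gives the following consequence.

**Corollary 1.** *Suppose the prior is atomless. The revenue, welfare, and interim utilities of any feasible mechanism are limits of those of deterministic feasible mechanisms, with utilities converging in $L^1$. In particular, the two classes have the same supremum of revenue.*

Boundedness of payments is not essential for the revenue statement. Suppose a feasible mechanism has $P$-integrable payments and each schedule $p_i(s,\cdot)$ is bounded. Replace each schedule whose $L^\infty(\mu_{-i})$ norm exceeds $N$ by a flat payment of $1$, and truncate the others at $\pm N$. Definition 2 then holds with $\varepsilon_i=U_i+2$ for the types whose schedules were replaced and $\varepsilon_i=0$ for the others. As $N\to\infty$, we have $E[\varepsilon_i]\to0$ and revenue converges, so Theorem 1 applies.

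The rest of this section proves Theorem 1. Set
$$c=\frac{\theta}{4K},\qquad L=\frac{n^2}{c}.$$
The assumptions on $\theta$ give $2\varepsilon<c\theta^2$ and $c\le1/8$.

### 3.1. Strict Incentives

We first make it costly to misstate one's valuation. As in Abreu and Matsushima (1992), each agent controls the outcome with a small probability.

For a valuation $w$, let $\ell(w)$ be the lottery that assigns probability $(1+w_a)/(2K)$ to each $a\ge1$ and the remainder to the status quo. Let $\kappa(w)=\sum_{a\ge1}(w_a^2-1)/(4K)$. Then
$$w\cdot\ell(w')-\kappa(w')=\frac1{4K}\sum_{a\ge1}\big[(1+w_a)^2-(w_a-w_a')^2\big].\tag{1}$$
Define
$$q'=(1-n\theta)q+\theta\sum_j\ell(v_j(t_j)),\qquad p_i'=(1-n\theta)p_i+\theta\kappa(v_i(t_i))-n\theta.$$
Primes mark the quantities associated with this mechanism.

**Lemma 1.** *We have $|W'-W|\le2n^2\theta$. Moreover, for all $i,t,s$,*
$$\theta\le u_i'(t)-(1-n\theta)u_i(t)\le2n\theta,\tag{2}$$
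$$U_i'(t_i)-U_i'(s\mid t_i)\ge c\|v_i(t_i)-v_i(s)\|^2-\varepsilon_i(t_i).\tag{3}$$

**Proof.** The allocation changes with probability $n\theta$, and total value lies in $[-n,n]$. This gives the welfare bound.

The middle expression in (2) equals
$$\theta\Big[v_i\cdot\ell(v_i)-\kappa(v_i)+\sum_{j\ne i}v_i\cdot\ell(v_j)+n\Big].$$
By (1), $v_i\cdot\ell(v_i)-\kappa(v_i)\in[0,1]$, so the bracket lies in $[1,2n]$.

Inequality (3) follows from (1) and Definition 2, because agent $i$'s report does not affect $\ell(v_j)$ for $j\ne i$. ∎

### 3.2. Finitely Many Messages

For each $i$, fix a refining sequence of finite Borel partitions of $T_i$ that generates its Borel $\sigma$-algebra. We work with the $k$th partitions and suppress $k$ from the notation. Throughout, $o(1)$ denotes a term that vanishes as $k\to\infty$, uniformly over the strategies defined below. The environment, $(q,p)$, and $\theta$ stay fixed.

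Agent $i$'s message set $M_i$ consists of a *veto* and all pairs $(C,z)$, where $C$ is a cell with $\mu_i(C)>0$ and $z\in\mathbb Z/k\mathbb Z$. For $m_i=(C,z)$, let
$$\bar v_i(m_i),\qquad\bar q_i(m_i,t_{-i}),\qquad\bar p_i(m_i,t_{-i})$$
be the $\mu_i$-averages over $C$ of $v_i$, $q'(\cdot,t_{-i})$, and $p_i'(\cdot,t_{-i})$. For the veto, let them be the zero valuation, the status quo, and zero.

Define the *valuation gap* and the *regret* of a message by
$$g_i(t_i,m_i)=v_i(t_i)-\bar v_i(m_i),$$
$$R_i(t_i,m_i)=U_i'(t_i)-E\big[v_i(t_i)\cdot\bar q_i(m_i,t_{-i})-\bar p_i(m_i,t_{-i})\mid t_i\big].$$
Then $\|g_i\|\le2$, and
$$R_i(t_i,m_i)\ge c\|g_i(t_i,m_i)\|^2-\varepsilon_i(t_i).\tag{4}$$
For a pair $(C,z)$, this follows from (3) and Jensen's inequality. For the veto, (2) gives $R_i=U_i'\ge\theta-\varepsilon_i$, while $c\|g_i\|^2\le c\le\theta$.

Next, we define a deterministic decision rule $d:\prod_iM_i\to A$. If anyone vetoes, $d$ selects the status quo. Otherwise, $d$ depends only on the announced cells $C_1,\dots,C_n$ and on $\sum_iz_i$. We choose it so that, when this sum is uniform, the distribution of $d$ is within $\ell^1$ distance $(K+1)/k$ of the $\mu$-average of $q'$ over $\prod_iC_i$. This is a jointly controlled lottery (Aumann and Maschler, 1995).

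A *strategy* is a Borel map $\sigma_i:T_i\to\Delta(M_i)$. Given the types, messages are drawn independently. We write $P_\sigma$ and $E_\sigma$ for the resulting probabilities and expectations.

Under the *sincere* profile $\sigma^0$, each type announces her own cell and a uniform $z$, except that types in null cells veto. The averages above are then conditional expectations, under $\mu$, of bounded functions. Martingale convergence and $P\ll\mu$ give
$$E_{\sigma^0}\|g_i\|=o(1),\qquad E_{\sigma^0}[R_i]=o(1),\qquad\sum_iE_{\sigma^0}[\bar v_i\cdot d]=W'+o(1).\tag{5}$$

We now measure how far a strategy of agent $j$ is from sincerity, as seen by her rivals. Let $S\subseteq T_{-j}$ range over products of cells, and abbreviate $P(t_{-j}\in S)$ to $P(S)$. Define
$$y_j(m_j,S)=P_\sigma(m_j,\ t_{-j}\in S)-P_{\sigma^0}(m_j,\ t_{-j}\in S),$$
$$x_j(t_{-j})=\frac1{P(S)}\sum_{m_j}|y_j(m_j,S)|\quad\text{for }t_{-j}\in S,$$
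with $x_j=0$ if $P(S)=0$. The *distortion* $x_j$ lies in $[0,2]$ and depends on $\sigma$ only through $\sigma_j$.

The allocation error faced by type $t_i$ is
$$e_i(t_i)=\max_{m_i\in M_i}\Big|E_{\sigma_{-i}}\big[d(m_i,m_{-i})-\bar q_i(m_i,t_{-i})\mid t_i\big]\Big|_1.$$
The next lemma bounds this error by the distortions. Importantly, the bound does not grow with the number of messages.

**Lemma 2.** *There are functions $h_i\ge0$, independent of $\sigma$, with $E[h_i]=o(1)$, such that the following hold for every $\sigma$.*

*(a) For almost every $t_i$, we have $e_i(t_i)\le\sum_{j\ne i}E[x_j\mid t_i]+h_i(t_i)$.*

*(b) The distributions of the message profile under $\sigma$ and $\sigma^0$ are within $\ell^1$ distance $\sum_jE[x_j]+o(1)$.*

**Proof.** Let $f_j(t)$ be the $\mu_{-j}$-average of $f(t_j,\cdot)$ over the product cell $S$ containing $t_{-j}$. By martingale convergence, $\int|f-f_j|\,d\mu=o(1)$. Put
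$$Z_j(m_j,t_{-j})=\int(\sigma_j-\sigma_j^0)(m_j\mid t_j)\,f(t)\,d\mu_j(t_j).$$
Replacing $f$ by $f_j$ in this integral yields $y_j(m_j,S)/\mu_{-j}(S)$. Also, $\int f_j\,d\mu_j=P(S)/\mu_{-j}(S)$. Since $|\sigma_j-\sigma_j^0|_1\le2$, it follows that, for almost every $t_{-j}$,
$$\sum_{m_j}|Z_j(m_j,t_{-j})|\le\int\big(x_jf_j+2|f-f_j|\big)\,d\mu_j\le\int\big(x_jf+4|f-f_j|\big)\,d\mu_j.\tag{6}$$

[Part (a)] Fix $t_i$ and $m_i$. Switch the rivals' strategies from $\sigma_j$ to $\sigma_j^0$, one at a time. The switch for agent $j$ changes $E[d\mid t_i]$ by an integral, over the types of the agents other than $i$ and $j$, of an expression
$$\sum_{m_j}Z_j(m_j,t_{-j})\,\psi(m_j,t_{-j}),$$
where each $\psi(m_j,t_{-j})$ is a probability vector. By (6), the $\ell^1$ norm of this change is at most
$$E[x_j\mid t_i]+4\int|f-f_j|\,d\mu_{-i}.$$

It remains to bound the error when all rivals are sincere. That error is zero for the veto. For any other $m_i$, the sum of the labels $z$ is uniform because $n\ge2$. Hence $E[d\mid t]$ is within $(K+1)/k$ of the average of $\bar q_i(m_i,\cdot)$ over the product cell containing $t_{-i}$. Integrating this average against $f(t_i,\cdot)$ is the same as integrating $\bar q_i(m_i,\cdot)$ against $f_i(t_i,\cdot)$. The remaining error is therefore at most $(K+1)/k+\int|f-f_i|\,d\mu_{-i}$. We can thus take
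$$h_i=\frac{K+1}{k}+4\sum_j\int|f-f_j|\,d\mu_{-i}.$$

[Part (b)] Switch all $n$ strategies, one at a time. The switch for agent $j$ changes the distribution of messages by at most $\int\sum_{m_j}|Z_j|\,d\mu_{-j}$. Now apply (6). ∎

### 3.3. The Potential

Consider the objective
$$\Phi(\sigma)=\sum_iE_\sigma\Big[g_i\cdot\big(d(m)-\bar q_i\big)-R_i-Lx_i^2\Big].$$
The first term is the gain that a misstated valuation draws from allocation errors. It is bounded by products of gaps and distortions, while the other two terms charge for their squares. Write
$$D^2=\sum_iE_\sigma\|g_i\|^2,\qquad X^2=\sum_iE[x_i^2].$$
Observe that
$$E[x_i^2]=H_i(y_i):=\sum_{S:\,P(S)>0}\frac{\big(\sum_{m_i}|y_i(m_i,S)|\big)^2}{P(S)}$$
is a convex function of the finite-dimensional vector $y_i$.

We use the following theorem of Dvoretzky, Wald, and Wolfowitz (1951). Let $\nu$ be an atomless probability measure, let $M$ be finite, and let $\sigma$ be a measurable map into $\Delta(M)$. Given finitely many bounded measurable functions $\varphi$, there is a measurable map $\rho$ into $M$ such that
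$$\int\varphi\,\mathbf 1\{\rho=m\}\,d\nu=\int\varphi\,\sigma(m\mid\cdot)\,d\nu$$
for each of these functions and every $m\in M$.

**Lemma 3.** *The function $\Phi$ has a maximizer, which can be chosen to be pure if the prior is atomless. Every maximizer satisfies*
$$cD^2+LX^2\le2n\varepsilon+o(1).\tag{7}$$

**Proof.** Existence follows the argument of Milgrom and Weber (1985). Modulo null sets, agent $i$'s strategies form a weak\* compact subset of $L^\infty(\mu_i)^{M_i}$. For $\varphi\in L^1(\mu)$, the integral
$$\int\varphi(t)\prod_i\sigma_i(m_i\mid t_i)\,d\mu$$
is continuous in the product topology. This is immediate when $\varphi$ is a finite sum of products of functions of single coordinates. Such sums are dense in $L^1(\mu)$, and the approximation is uniform in $\sigma$. Since $\Phi$ is a continuous function of finitely many such integrals, it attains its maximum.

For fixed $\sigma_{-i}$, the value of $\Phi$ depends on $\sigma_i$ only through its integrals against finitely many bounded functions of $t_i$. If $\mu_i$ is atomless, we can therefore replace $\sigma_i$ by a pure strategy without changing $\Phi$. Doing so for $i=1,\dots,n$ in turn produces a pure maximizer.

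To prove (7), note that $m_i$ is independent of $(t_{-i},m_{-i})$ given $t_i$. Lemma 2(a) and the Cauchy–Schwarz inequality give
$$\sum_iE_\sigma[g_i\cdot(d-\bar q_i)]\le\sum_iE_\sigma\big[\|g_i\|e_i\big]\le\sum_i\sum_{j\ne i}E_\sigma\big[\|g_i\|x_j\big]+o(1)\le nDX+o(1).$$
Because $cL=n^2$, we have $nDX\le(cD^2+LX^2)/2$. Together with (4), this yields
$$\Phi(\sigma)\le n\varepsilon-\tfrac12(cD^2+LX^2)+o(1).$$
By (5), $\Phi(\sigma^0)=o(1)$. A maximizer satisfies $\Phi(\sigma)\ge\Phi(\sigma^0)$, and (7) follows. ∎

### 3.4. Payments

Fix a maximizer $\sigma$, choosing a pure one if the prior is atomless. For functions $\lambda_i$ to be determined, define the bonus
$$B_i(m,t_{-i})=\sum_{j\ne i}\Big(g_j(t_j,m_j)\cdot d(m)+\|g_j(t_j,m_j)\|\Big)+\lambda_i(m_i,t_{-i})$$
and the payment
$$\tau_i(m,t_{-i})=\bar p_i+\bar v_i\cdot\big(d(m)-\bar q_i\big)-B_i.$$
When her rivals follow $\sigma_{-i}$, type $t_i$'s expected payoff from message $m_i$ is
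$$\begin{aligned}
V_i(t_i,m_i)&=E_{\sigma_{-i}}[v_i\cdot d-\tau_i\mid t_i]\\
&=U_i'(t_i)-R_i(t_i,m_i)+E_{\sigma_{-i}}\big[g_i\cdot(d-\bar q_i)+B_i\mid t_i\big].
\end{aligned}\tag{8}$$

**Lemma 4.** *There are Borel functions $\lambda_i$ with $0\le\lambda_i\le4Lx_i$ such that, after each $\sigma_i$ is changed on a null set, every type uses only messages that maximize $V_i(t_i,\cdot)$. Pure strategies remain pure.*

**Proof.** Fix $i$ and $\sigma_{-i}$, and let
$$F(t_i,m_i)=-R_i(t_i,m_i)+E_{\sigma_{-i}}\Big[g_i\cdot(d-\bar q_i)+\sum_{j\ne i}g_j\cdot d\ \Big|\ t_i\Big].$$
Up to a constant, $\Phi$ equals $r-LH_i(y_i)$, where $r=E_{\sigma_i}[F]$. As agent $i$'s strategy varies, the pair $(r,y_i)$ ranges over a finite-dimensional convex set.

A maximizer of a finite concave function over a convex set also maximizes, over that set, the linear function given by some supergradient at that point (Rockafellar, 1970, Theorem 27.4). Hence there is a subgradient $\xi$ of $LH_i$ at the optimal $y_i$ such that $\sigma_i$ maximizes $r-\xi\cdot y_i$.

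Write $\xi(m_i,t_{-i})$ for the coordinate $\xi(m_i,S)$ with $t_{-i}\in S$. The one-sided derivatives of $LH_i$ in this coordinate are at most $2Lx_i(t_{-i})$ in absolute value. Thus $|\xi|\le2Lx_i$. Set
$$\lambda_i=2Lx_i-\xi.$$

Up to a constant, $r-\xi\cdot y_i$ equals
$$\int\sum_{m_i}\sigma_i(m_i\mid t_i)\Big(F(t_i,m_i)-E[\xi(m_i,t_{-i})\mid t_i]\Big)\,d\mu_i.$$
Almost every type therefore uses only messages that maximize the expression in parentheses. By (8), that expression differs from $V_i(t_i,m_i)$ by a term independent of $m_i$.

Assign each remaining type her first optimal message in a fixed ordering of $M_i$. Every belief is absolutely continuous with respect to the product of the rivals' marginals. These changes on null sets therefore affect neither $\Phi$ nor any of the functions $V_j$. ∎

**Proof of Theorem 1.** Given reports $t$, the new mechanism draws each $m_i$ from $\sigma_i(\cdot\mid t_i)$ and selects $d(m)$. It charges agent $i$ the expectation of $\tau_i(m,t_{-i})$ over these draws. If $\sigma$ is pure, the mechanism is deterministic, so part (b) will follow along with part (a).

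*Feasibility.* Agent $i$'s report affects the allocation and her own payment only through $m_i$. By Lemma 4, the mechanism is BIC, and
$$\tilde U_i(t_i)=\max_{m_i}V_i(t_i,m_i).$$
Since $B_i\ge0$, a veto yields a nonnegative payoff. Hence the mechanism is IR.

*Gaps and distortions.* Because $2\varepsilon<c\theta^2$, inequality (7) gives $cD^2+LX^2\le nc\theta^2$ for large $k$. By the Cauchy–Schwarz inequality,
$$\sum_iE_\sigma\|g_i\|\le n\theta,\qquad\sum_iE[x_i]\le c\theta.\tag{9}$$

*Welfare.* By (9), $\tilde W$ is within $n\theta$ of $E_\sigma[\sum_i\bar v_i\cdot d]$. The integrand depends only on messages and is bounded in absolute value by $n$. Lemma 2(b), (5), and (9) give
$$|\tilde W-W'|\le n\theta+nc\theta+o(1)\le n^2\theta$$
for large $k$. By Lemma 1, $|\tilde W-W|\le3n^2\theta$.

*Utilities.* Let
$$G_i(t_i)=E_{\sigma_{-i}}\Big[2\sum_{j\ne i}\|g_j\|+4Lx_i\ \Big|\ t_i\Big].$$
Equation (8) implies that, for every type and message,
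$$-2e_i\le V_i-U_i'+R_i\le2e_i+G_i.\tag{10}$$
Consequently,
$$|\tilde U_i-U_i'|\le\Big|\min_{m_i}R_i\Big|+2e_i+G_i.\tag{11}$$
By (4), $|\min R_i|\le\min R_i+2\varepsilon_i$. By (5), the expectation of the right-hand side is at most $2\varepsilon+o(1)$. Lemma 2(a) and (9) also give
$$\sum_iE[e_i]\le nc\theta+o(1),\qquad\sum_iE[G_i]\le2(n-1)n\theta+4n^2\theta.$$
Using $2\varepsilon<c\theta^2$ and $c\le1/8$, we obtain, for large $k$,
$$\sum_iE|\tilde U_i-U_i'|\le2n\varepsilon+2nc\theta+6n^2\theta-2n\theta+o(1)\le6n^2\theta.$$
Combining this with (2) proves the utility bound.

*Revenue.* Since $E[U_i]\ge-\varepsilon\ge-1$, the utility bound implies
$$\sum_iE[\tilde U_i]\le\sum_iE[U_i]+9n^2\theta.$$
Revenue is welfare minus total utility, so it falls by at most $12n^2\theta$. ∎

## 4. Continuous Environments

Interim participation constraints allow an agent to end up with a loss. Many applications instead require *ex post IR*, meaning that $u_i(t)\ge0$ for all $i$ and $t$. Our construction preserves this property in continuous environments.

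Let $Q_i(t_i)=E[q(t)\mid t_i]$ denote agent $i$'s interim allocation.

**Theorem 2.** *Suppose each $T_i$ is a compact metric space, each $\mu_i$ is atomless with full support, and $f$ and the $v_i$ are continuous. For every feasible mechanism and every $\delta>0$, there is a deterministic feasible mechanism with the following properties.*

*(a) $|\widetilde{\mathrm{Rev}}-\mathrm{Rev}|\le\delta$, and $|\tilde U_i(t_i)-U_i(t_i)|\le\delta$ for all $i$ and $t_i$.*

*(b) It is ex post IR if the original mechanism is ex post IR.*

*(c) $E|\tilde Q_i-Q_i|_1\le\delta$ for every agent whose $v_i$ is injective.*

**Proof.** As $\theta\to0$, the mechanism $(q',p')$ converges uniformly to $(q,p)$. It therefore suffices to fix a small $\theta$ and compare the new mechanism with $(q',p')$ as $k\to\infty$. Apply the construction of Section 3 with $\varepsilon_i\equiv0$ and partitions whose diameters tend to zero.

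[Part (a)] By (7), $D$ and $X$ tend to zero. Hence $E[e_i]$ and $E[G_i]$ tend to zero, and the welfare argument in the proof of Theorem 1 gives $\tilde W\to W'$.

Between any two types $t_i$ and $s$, the functions $e_i$ and $G_i$ vary by at most
$$(4n+8L)\int|f(t_i,\cdot)-f(s,\cdot)|\,d\mu_{-i}.$$
They are therefore equicontinuous as $k$ varies. They are also nonnegative, and $\mu_i$ has full support on a compact space. It follows that $e_i$ and $G_i$ tend to zero uniformly.

Because payments are bounded, the family $\{U_i'(s\mid\cdot)\}_s$ is equicontinuous. By (3), its supremum is $U_i'$. Thus $U_i'(t_i)-U_i'(s\mid t_i)$ is uniformly small when $s$ is close to $t_i$. By full support, every type lies in the closure of a cell of positive measure. Announcing that cell has uniformly vanishing regret, so $\min_{m_i}R_i\to0$ uniformly.

Now (11) gives $\tilde U_i\to U_i'$ uniformly. Since welfare converges, so does revenue.

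[Part (b)] By (10) and part (a), the regret of the message actually chosen tends to zero uniformly. By (4), so does its gap $\|g_i\|$. A veto has regret $U_i'\ge\theta$, so no type vetoes when $k$ is large.

The ex post payoff in the new mechanism is
$$\tilde u_i=(\bar v_i\cdot\bar q_i-\bar p_i)+g_i\cdot d+B_i.$$
The first term differs from the average of $u_i'(\cdot,t_{-i})$ over the announced cell by at most the oscillation of $v_i$ on that cell. If the original mechanism is ex post IR, (2) gives $u_i'\ge\theta$. Hence $\tilde u_i\ge\theta-o(1)$ uniformly, which is positive for large $k$.

[Part (c)] As shown at the start of part (b), no type vetoes for large $k$, and the gaps vanish uniformly. Draw $s_i$ from $\mu_i$ conditioned on the cell announced by $t_i$. The inverse of $v_i$ is uniformly continuous, so the distance between $s_i$ and $t_i$ tends to zero uniformly.

Since $e_i\to0$ and $f$ is continuous, $\tilde Q_i(t_i)-E[Q_i'(s_i)\mid t_i]$ tends to zero uniformly. Moreover, the law of $s_i$ is within $E[x_i]=o(1)$ of $\mu_i$ in total variation. For any continuous $\varphi:T_i\to\mathbb R^A$, it follows that
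$$\limsup_{k\to\infty}E|Q_i'(s_i)-Q_i'(t_i)|_1\le2\int|Q_i'-\varphi|_1\,d\mu_i.$$
Continuous functions are dense in $L^1(\mu_i)$, so $E|\tilde Q_i-Q_i'|_1\to0$. ∎

Part (c) applies, in particular, when an agent's type is her valuation.

## 5. Limits of the Results

We give three examples. Where convenient, we state values in units that can be rescaled to $[-1,1]$.

### 5.1. Exact Equivalence

The supremum in Corollary 1 may be attained only with lotteries, even when the density is smooth and arbitrarily close to independence.

**Example 1.** A seller has two goods. Agent 1 has additive values $(1,0)$, $(0,2)$, or $(3,3)$, each with probability $1/3$, as in Hart and Reny (2015). She also observes $x\in[0,1]$. Agent 2 has zero values and observes $y\in[0,1]$. The pair $(x,y)$ is independent of the values and has density
$$f(x,y)=1+\sum_{k\ge1}\varphi_k(x)\cos(k\pi y).$$
Each $\varphi_k$ is smooth, is not identically zero, has integral zero, and is supported in $(2^{-k-1},2^{-k})$. With sufficiently small amplitudes, $f$ is smooth and as close to $1$ as desired. Both marginals are uniform.

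Consider a feasible mechanism and fix $x$. The three types that observe $x$ share one belief. In the order listed, let $(a_r,b_r)$ be their interim probabilities of receiving the two goods, and let $\rho_r$ be their expected payments. Feasibility implies
$$\rho_1\le a_1,\qquad\rho_2\le2b_2,\qquad6-\rho_3\ge3(a_r+b_r)-\rho_r\quad(r=1,2).$$
Averaging the last two inequalities and using the first two gives
$$\rho_1+\rho_2+\rho_3\le6+\tfrac32(b_2-a_2-b_1)\le\tfrac{15}2.$$
Agent 2's expected payment is nonpositive, so revenue is at most $5/2$. The seller attains this bound by offering a one-half chance of good 1 for $1/2$, good 2 for $2$, and both goods for $5$.

In any optimal mechanism, all these inequalities bind for almost every $x$. Type $(3,3)$ then has utility $1$. Type $(1,0)$ has utility $0$, allocation $(1/2,0)$, and expected payment $1/2$.

Fix such an $x>1/2$, at which the belief about $y$ is uniform. Consider the report $((1,0),x)$. Let $a(y)$ be the resulting probability of good 1, and let $\rho(y)$ be the payment. Good 2 is almost never allocated after this report. Write $\hat a_k$ and $\hat\rho_k$ for the integrals of $a$ and $\rho$ against $\cos(k\pi y)$.

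For almost every $x'$ in the support of $\varphi_k$, deterring types $((1,0),x')$ and $((3,3),x')$ from this report requires
$$\varphi_k(x')(\hat a_k-\hat\rho_k)\le0,\qquad\varphi_k(x')(3\hat a_k-\hat\rho_k)\le0.$$
Since $\varphi_k$ takes both signs, $\hat a_k=\hat\rho_k=3\hat a_k$. Thus $\hat a_k=0$ for all $k\ge1$, and $a(y)=1/2$ almost everywhere. No optimal mechanism is deterministic.

The same calculation shows that neither assumption on the prior in Corollary 1 can simply be dropped. Suppose that agent 2 has a single type, or that $y=x$. For each $x$, a deterministic mechanism must then have $a_r,b_r\in\{0,1\}$. There are finitely many such allocations, and each yields a maximal revenue strictly below $5/2$.

### 5.2. Preserving Welfare

For independent types, Conitzer et al. (2021) restore exact incentives without losing welfare, at a revenue cost of at most $\varepsilon\sum_i|T_i|$. Under correlation, the cost need not vanish with $\varepsilon$, even when the numbers of agents, types, and alternatives are fixed.

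**Example 2.** Let $K=2$ and $0<\gamma<1/4$. Agent 2 has zero values and a type $\omega\in\{0,1\}$. Agent 1 has four equally likely types.

| Type | Values of alternatives 1 and 2 | Probability of $\omega=1$ |
|---|---|---|
| $a^+$ | $(1,0)$ | $0$ |
| $a$ | $(\gamma^2,0)$ | $1/2-\gamma$ |
| $b$ | $(0,\gamma^2)$ | $1/2+\gamma$ |
| $b^+$ | $(0,1)$ | $1$ |

Consider the mechanism that selects agent 1's favorite alternative. Types $a^+$ and $b^+$ pay $1/2$. Type $a$ pays $\gamma^2+(1/2-\gamma)-\omega$, and type $b$ pays $\gamma^2+\omega-(1/2+\gamma)$. Agent 2 pays nothing.

Types $a^+$ and $b^+$ have utility $1/2$ and gain at most $\gamma-\gamma^2$ by lying. Types $a$ and $b$ have utility $0$ and gain at most $2\gamma-\gamma^2$. The mechanism is therefore $2\gamma$-BIC and IR. It maximizes welfare, and its revenue exceeds $1/4$.

A feasible mechanism with the same welfare must select the favorite alternative at every profile of positive probability. For $r\in\{a,b\}$, let $\beta_r$ be the payment for report $r$ when $\omega=1$ minus the payment when $\omega=0$. Adding the incentive constraints between $a$ and $b$ gives
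$$2\gamma(\beta_b-\beta_a)\le2\gamma^2.$$
Type $a^+$ can imitate $a$, and $b^+$ can imitate $b$. The participation constraints of $a$ and $b$ therefore imply
$$U_1(a^+)\ge1-\gamma^2+(\tfrac12-\gamma)\beta_a,\qquad U_1(b^+)\ge1-\gamma^2-(\tfrac12-\gamma)\beta_b.$$
These two utilities sum to at least $2-2\gamma^2-\gamma/2$. Since welfare is $(2+2\gamma^2)/4$, revenue is at most $\gamma^2+\gamma/8<\gamma$.

Preserving welfare thus costs more than $1/4-\gamma$, although the incentive error is only $2\gamma$. Adding $1$ to agent 1's payments and to her values for alternatives 1 and 2 makes the original payments nonnegative and leaves this gap unchanged.

### 5.3. Interdependent Values

If values may depend arbitrarily on the rivals' types, lotteries can raise revenue by an arbitrarily large factor. This happens even when types are independent and atomless.

**Example 3.** Let $K=1$, $0<\gamma<1$, and $J=\{0,2,3,\dots\}$. Agent 1 observes $(x,s)\in[0,1]^J\times\{-1,1\}$, and agent 2 observes $y\in[0,1]$. All coordinates are independent and uniform. The agents' values for alternative 1 are
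$$v_1=\gamma\sum_{k\in J}2^{-k-1}x_k\cos(k\pi y),\qquad v_2=s\cos(\pi y).$$

Select alternative 1 with probability $(1+s\cos\pi y)/2$. Charge agent 1 nothing, and charge agent 2 the amount $\cos^2(\pi y)/4$. Agent 1 receives $\gamma x_0/4$ from every report. Agent 2's payoff from reporting $y'$ is
$$\tfrac12\cos(\pi y)\cos(\pi y')-\tfrac14\cos^2(\pi y'),$$
which is maximal and nonnegative at $y'=y$. The mechanism is feasible and earns $1/8$.

Now take any deterministic feasible mechanism, and let $q(x,s,y)\in\{0,1\}$ indicate alternative 1. Define
$$\hat q_k(x,s)=\int_0^1q(x,s,y)\cos(k\pi y)\,dy.$$
Agent 1's interim utility is a supremum of affine functions of $x$ and does not depend on $s$. As a function of $x_k$, it is convex, and it has $\gamma2^{-k-1}\hat q_k(x,s)$ as a subgradient for both values of $s$.

A convex function of one variable is differentiable almost everywhere. By Fubini's theorem, almost every $x$ therefore satisfies $\hat q_k(x,1)=\hat q_k(x,-1)$ for all $k\in J$. For such $x$, the difference $q(x,1,\cdot)-q(x,-1,\cdot)$ is almost everywhere a multiple of $\cos(\pi y)$. It takes values in $\{-1,0,1\}$, so the multiple is zero.

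Hence $E[v_2q]=0$. Welfare, and therefore revenue, is at most $\gamma$.

## 6. Conclusion

With private values and transfers, independence is not needed to remove lotteries or small incentive errors. For every prior with a joint density, an approximately incentive-compatible mechanism has an exactly incentive-compatible counterpart with nearly the same payoffs. If types are atomless, that counterpart can be deterministic.

Our construction uses knowledge of the prior and permits negative payments, and we make no claim about its computational efficiency. We also do not know whether the loss of order $\varepsilon^{1/3}$ can be reduced to order $\sqrt\varepsilon$, or whether its dependence on the number of alternatives can be removed.
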